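\documentclass{article}

\usepackage{amssymb,amsmath,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trd}{Trd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\demo}{\noindent\textit{Proof}: }
\newcommand{\findemo}{\hfill$\Box$\medskip}

\begin{document}

\title{Isogeny classes of absolutely simple abelian varieties}
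\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} Let $A$ and $B$ be abelian varieties over a number field $K$. Let $\Lambda$ be the set of primes $\ell$ such that $\ell\mid\#A(\F_v)$ implies $\ell\mid\#B(\F_v)$ for almost all places $v$. By work of Ratazzi and Perucca, two varieties fully of type $\GSp$ are $K$-isogenous when $\Lambda$ is infinite. We treat all absolutely simple $A$ and $B$, with no hypothesis on the image of Galois. They are $K$-isogenous if $\Lambda$ has upper density greater than $1-1/\dim A$, and this bound is optimal in every prime dimension $\geq5$. If the endomorphism algebra of $A$ is a field, one large prime of $\Lambda$ with a factor of residue degree at most $3$ in this field suffices, and $3$ cannot be replaced by $4$. Ratazzi's theorem, as he stated it, holds for all absolutely simple varieties of dimension $g$ if and only if $g\leq3$.

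\section{Introduction}

\noindent Faltings' isogeny theorem \cite{Fa} recovers an abelian variety over a number field, up to isogeny, from the Frobenius polynomials of its reductions. Hall and Perucca \cite{HP} found that an elliptic curve is determined by much less: it is enough to know, for infinitely many primes $\ell$, which reductions have order divisible by $\ell$. Ratazzi \cite[Th\'eor\`eme 1.3]{Rat} proved the same for abelian varieties \emph{fully of type $\GSp$}, those whose Galois image modulo $\ell$ is $\GSp_{2g}(\F_\ell)$ for all large $\ell$. Here we remove the hypothesis on the Galois image. The statement then becomes false for an arbitrary infinite set of primes. We give conditions on that set which make it true, and show that they are sharp.

\subsection{The divisibility condition}

\noindent Throughout, $K$ is a number field, $G_K=\Gal(\bar K/K)$, and $\F_v$ is the residue field at a finite place $v$. Abelian varieties are non-zero. Without a subscript, $\End$ and $\Hom$ are taken over $\bar K$, and $\End^0=\End\otimes\Q$.

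\begin{defi}
For abelian varieties $A,B$ over $K$, let $\Lambda(A,B)$ be the set of primes $\ell$ such that
\begin{equation}\label{div}
\ell\mid\#A(\F_v)\ \Longrightarrow\ \ell\mid\#B(\F_v)
\end{equation}
for all $v$ in a set of density $1$ of places of good reduction. This set may depend on $\ell$.
\end{defi}

\noindent If $A$ and $B$ are $K$-isogenous, $\Lambda(A,B)$ contains every prime. Call an abelian variety \emph{square-free} if its simple factors are pairwise non-isogenous. The best earlier converses that we know are the following.

\begin{theo}\label{known}\textnormal{\textbf{(Hall--Perucca, Ratazzi, Perucca, Hui)}}
Suppose that \eqref{div} holds for all $v$ in a set of density $1$ and all $\ell$ in a set $\Lambda$.
\begin{enumerate}
\item If $\Lambda$ is infinite and each of $A,B$ is an elliptic curve or is fully of type $\GSp$, then $A$ and $B$ are $K$-isogenous.
\item If $\Lambda$ has density $1$, and $B$ is square-free with connected $\ell$-adic monodromy groups over $K$, then every $K$-simple factor of $A$ is $K$-isogenous to a factor of $B$.
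\end{enumerate}
\end{theo}

\noindent The first part is due to Perucca \cite[Theorem 1]{Pe}; the papers \cite{HP,Rat} assume an equivalence in \eqref{div}. The second is due to Hui \cite[Theorem 1.2]{Hu}, who leaves open whether connectedness is needed \cite[Remarks 1.3]{Hu}. Without it, his conclusion holds over a finite extension of $K$.

\subsection{Main results}

\begin{theo}\label{main}
Let $A,B$ be absolutely simple abelian varieties over $K$, and $g=\dim A$. There is a constant $\ell_0=\ell_0(A,B,K)$ such that each of the following conditions implies that $A$ and $B$ are $K$-isogenous.
\begin{enumerate}
\item[\textnormal{(a)}] The algebra $E=\End^0(A)$ is commutative, and $\Lambda(A,B)$ contains a prime $\ell>\ell_0$ lying under a prime of $E$ of residue degree at most $3$.
\item[\textnormal{(b)}] The set $\Lambda(A,B)$ has upper density greater than $1-1/g$.
\item[\textnormal{(c)}] We have $g\leq3$, and $\Lambda(A,B)\cap\Lambda(B,A)$ contains a prime $\ell>\ell_0$.
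\end{enumerate}
\end{theo}

\begin{cor}\label{rank}
Let $A,B$ be absolutely simple, with $\End(A)$ of rank at most $3$. Then $A$ and $B$ are $K$-isogenous if and only if $\Lambda(A,B)$ is infinite.
\end{cor}

\noindent This follows from (a). It contains the first part of Theorem \ref{known}, and hence Ratazzi's theorem. It covers every $A$ with $\End(A)=\Z$, whatever its dimension and Mumford--Tate group. The Mumford--Tate conjecture is not used.

\begin{theo}\label{sharp}
In each of the following cases there are absolutely simple abelian varieties $A,B$ over a number field $K$, with complex multiplication by $E$ and not $K$-isogenous, such that
\[\forall\ell\in\Lambda,\qquad \ell\mid\#A(\F_v)\iff\ell\mid\#B(\F_v)\]
for all but finitely many $v$.
\begin{enumerate}
\item The field $E$ is $\Q(\zeta_{60})$ and $\Lambda$ is the set of primes $\ell\equiv17\pmod{60}$. These have residue degree $4$ in $E$.
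\item The field $E$ is any cyclic CM field of degree $2g\geq8$, and $\Lambda$ is the set of primes inert in its maximal real subfield. This set has density $\varphi(g)/g$. Here $A$ and $B$ are not even $\bar K$-isogenous.
\end{enumerate}
\end{theo}

\noindent Thus (a) fails for residue degree $4$, the bound in (b) is optimal for every prime $g\geq5$, and (c) fails for every $g\geq4$. For composite $g$ we only locate the best constant in (b) between $\varphi(g)/g$ and $1-1/g$. The method also applies to varieties which are not absolutely simple.

\begin{theo}\label{squarefree}
Let $A,B$ be abelian varieties over $K$, with $B_{\bar K}$ square-free. If $\Lambda(A,B)$ has upper density greater than $1-1/(2\dim A)$, then every $K$-simple factor of $A$ is $K$-isogenous to a factor of $B$.
\end{theo}

\noindent When the monodromy groups are connected, all endomorphisms are defined over $K$, so this contains the second part of Theorem \ref{known}. Hui's question therefore has a positive answer for varieties which are square-free over $\bar K$. In general the answer is negative, even for $K$-simple varieties (Remark \ref{A5}).

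\medskip

\noindent\textbf{Structure of the proof:} Section 2 collects what we need about monodromy groups and their weights. Section 3 proves a result of independent interest (Theorem \ref{onto}): in residue degree at most $3$, a highest weight takes every possible value on the image of Galois, although that image is only known up to bounded index. Section 4 proves Theorems \ref{main} and \ref{squarefree} in three steps.
\begin{enumerate}
\item Show that $A$ and $B$ share a weight, so that $\Hom(A,B)\neq0$.
\item Assuming $\Hom_K(A,B)=0$, describe $A$ as a twist, and find a coset in $G_K$, independent of $\ell$, on which the twist changes an eigenvalue.
\item Use Theorem \ref{onto} to find an element of this coset with eigenvalue $1$ on $A[\ell]$ but not on $B[\ell]$.
\end{enumerate}
Section 5 proves Theorem \ref{sharp}.

The combination of minuscule weights with point counting on a maximal torus comes from Hui \cite{Hu}, who works with split tori in a connected group. We need non-split tori and the other components of the group. The use of tame inertia in Section 3 follows Serre \cite{Se72,Se86} and, as in \cite{Rat}, rests on Raynaud's theorem. The second family in Theorem \ref{sharp} is inspired by Lombardo's non-isogenous CM varieties with equal division fields \cite{Lo}, which also exist exactly for $g\geq4$. Equality of division fields accounts for the primes inert in $E$. For odd $g$ these are half of the primes that we need.

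\section{Background on monodromy groups}

\noindent We begin with the usual translation of \eqref{div}, as in \cite{HP,Pe}.

\begin{lemma}\label{cheb}
A prime $\ell$ lies in $\Lambda(A,B)$ if and only if every element of $G_K$ with eigenvalue $1$ on $A[\ell]$ has eigenvalue $1$ on $B[\ell]$. In particular $\Lambda(A,B)$ can only grow when $K$ is replaced by a finite extension, or $A$ by an abelian subvariety.
\end{lemma}
\demo For a good place $v\nmid\ell$ we have $\#A(\F_v)\equiv\det(1-\mathrm{Frob}_v\mid A[\ell])\pmod\ell$. Apply Chebotarev's theorem to $K(A[\ell],B[\ell])$.\findemo

Put $X=A\times B$. By a theorem of Serre there is a finite Galois extension $L/K$ over which all the $\ell$-adic monodromy groups of $X$ are connected. All endomorphisms and abelian subvarieties of $X_{\bar K}$ are then defined over $L$ (see \cite[\S2]{Zy}). The words \emph{large} and \emph{bounded}, and the symbols $\ll$ and $\gg$, refer to constants independent of $\ell$. In Sections 2 to 4 the prime $\ell$ is always large.

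Let $\Gamma$ and $\Gamma_0$ be the images of $G_K$ and $G_L$ in $\GL(X[\ell])$. Let $\mathcal G$ be the Zariski closure over $\Z_\ell$ of the image of $G_L$ in $\GL(T_\ell X)$, and $G$ its special fibre. The group $\Gamma$ normalises $G$. We use the following known results.

\begin{theo}\label{input}
For large $\ell$:
\begin{enumerate}
\item \textnormal{(Serre \cite{Se86}, Wintenberger \cite{Wi}; see \cite[Theorem 1.1]{Zy}.)} The group scheme $\mathcal G$ is reductive with connected fibres. The group $\Gamma_0$ has bounded index in $G(\F_\ell)$ and contains the commutator subgroup of $G(\F_\ell)$.
\item \textnormal{(Faltings; see \cite[Corollaries 1 and 2]{MW}.)} The $\Gamma_0$-module $X[\ell]$ is semisimple, with commutant $\End(X)\otimes\F_\ell$.
\item \textnormal{(Bogomolov \cite{Bo}.)} The group $\mathcal G$ contains the homotheties.
\item \textnormal{(Pink \cite[Theorem 5.10]{Pi}.)} The group $\mathcal G_{\bar\Q_\ell}$ is generated by the images of cocharacters whose weights on the Tate module lie in $\{0,1\}$.
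\end{enumerate}
\end{theo}

\noindent Let $G^{\rm sc}$ be the simply connected cover of the derived group of $G$. The group $G^{\rm sc}(\F_\ell)$ is perfect for $\ell\geq5$, so its image lies in $\Gamma_0$. Fix a Borel subgroup $\mathbf B$ of $G$ and a maximal torus $T\subset\mathbf B$, both defined over $\F_\ell$. Put
\[T_0=T(\F_\ell)\cap\Gamma_0,\qquad \cN=\{\gamma\in\Gamma:\ \gamma\text{ normalises }T\text{ and }\mathbf B\}.\]
By Lang's theorem, all such pairs $(T,\mathbf B)$ are conjugate under $G^{\rm sc}(\F_\ell)$. Hence
\begin{equation}\label{frattini}
\text{every coset of $\Gamma_0$ in $\Gamma$ meets $\cN$.}
\end{equation}

\noindent\textbf{Notation.} Let $k=\bar\F_\ell$, let $\sigma$ be its Frobenius automorphism, and let $W$ be the Weyl group of $(G_k,T_k)$. The automorphism $\sigma$ acts on the character group $X^*(T)$, and $(\sigma\psi)(t)=\psi(t)^\ell$ for $t\in T(\F_\ell)$. For an abelian subvariety $C$ of $X_{\bar K}$, put $V_C=C[\ell]\otimes k$. Let $\Omega_C$ be the set of weights of $T$ on $V_C$, and $V_C(\psi)$ the weight spaces. Put $\Omega=\Omega_X$. We write $\Aff$ for the affine span in $X^*(T)\otimes\R$.

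\begin{lemma}\label{cube}
\begin{enumerate}
\item The set $\Omega$ generates $X^*(T)$. As $\ell$ varies, the pair $(X^*(T),\Omega)$ takes finitely many values up to isomorphism.
\item The set $\Omega$ lies in an affine hyperplane not containing $0$. Each of its points is a vertex of its convex hull. An affine subspace of dimension $n$ contains at most $2^n$ of them.
\item We have $|\langle\psi,\alpha^\vee\rangle|\leq1$ for all $\psi\in\Omega$ and all roots $\alpha$. The weights of an irreducible $G_k$-submodule of $V_X$ form one $W$-orbit and have multiplicity one.
\item If $O\subset\Omega$ is a $\sigma$-orbit with at most three elements, then $\Omega\cap\Aff(O)=O$.
\end{enumerate}
\end{lemma}
\demo Lift $T$ to a maximal torus of $\mathcal G$. This identifies the characters, roots and weights of the two fibres. Consider the $\Q$-span of the cocharacters of $T$ with values in $\{0,1\}$ on $\Omega$. It is $W$-stable. By Pink's theorem it projects onto the rational cocharacter space of the abelianisation, and non-trivially to each simple factor. The coroots of a simple factor span an irreducible $W$-module which occurs only once, so our span is all of $X_*(T)\otimes\Q$. Choosing a basis among these cocharacters, we obtain an injection
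\[X^*(T)\hookrightarrow\Z^{r},\qquad\Omega\hookrightarrow\{0,1\}^{r},\qquad r=\dim T\leq2\dim X.\]
Since $T$ acts faithfully, $\Omega$ generates $X^*(T)$. This gives 1.

All weights take the value $1$ on the cocharacter of homotheties. The points of $\{0,1\}^r$ are vertices of the cube, and an affine subspace of dimension $n$ projects injectively to some $n$ coordinates. This gives 2.

If $\langle\psi,\alpha^\vee\rangle\geq2$, then $\psi,\psi-\alpha,\psi-2\alpha$ are weights in characteristic zero, contrary to 2. The weights of an irreducible module of highest weight $\chi$ lie in the convex hull of $W\chi$, hence in $W\chi$ by 2. This gives 3.

For $|O|\leq2$, assertion 4 follows from 2. If $|O|=3$, the plane $\Aff(O)$ contains at most one further point of $\Omega$. Such a point would be fixed by $\sigma$. It would then be the barycentre of $O$, which is not a vertex.\findemo

Let $C$ be a simple abelian subvariety of $X_{\bar K}$. Let $E$ be the centre of $\End^0(C)$, and $d^2=[\End^0(C):E]$. Recall that $d^2[E:\Q]$ divides $2\dim C$. For large $\ell$ we have $\End(C)\otimes k=\prod_\tau M_d(k)$, where $\tau$ runs over the homomorphisms $\cO_E\to k$. Accordingly
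\begin{equation}\label{decomp}
V_C=\bigoplus_\tau V_\tau,\qquad V_\tau=U_\tau\otimes k^d,\qquad\dim V_\tau=2\dim C/[E:\Q].
\end{equation}
The group $G$ contains $\Gamma_0$ and commutes with $\End(X)$. By Theorem \ref{input}(2), the $U_\tau$ are therefore pairwise non-isomorphic irreducible $G_k$-modules. Let $\chi_\tau$ be the highest weight of $U_\tau$ for $\mathbf B$. Then $\Omega_C$ is the disjoint union of the $W\chi_\tau$, and $\sigma\chi_\tau=\chi_{\sigma\tau}$. So the size of the $\sigma$-orbit of $\chi_\tau$ is the residue degree of the prime $\ker\tau$. We call it the \emph{degree} of $\tau$. By Lemma \ref{cube}(3) and Theorem \ref{input}(2), any two abelian subvarieties $C',C''$ satisfy
\begin{equation}\label{share}
\Omega_{C'}\cap\Omega_{C''}\neq\emptyset\iff\Hom(C',C'')\neq0.
\end{equation}

\begin{lemma}\label{height}
There is a linear form $h$ on $X^*(T)\otimes\R$ whose maximum on $\Omega_C$ is attained at every $\chi_\tau$ and nowhere else.
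\end{lemma}
\demo We construct $h$, positive on the simple roots, such that $h(\chi)=\log|W\chi|$ for every dominant $\chi$ which is minuscule or zero on each simple factor. This suffices: $|W\chi_\tau|=\dim U_\tau$ is independent of $\tau$, and the other weights of $U_\tau$ are obtained from $\chi_\tau$ by subtracting positive roots. By additivity we may take the root system to be irreducible.

In type $A_{n-1}$, put $h(\varpi_j)=\log\binom nj$ on the fundamental weights. Positivity on the simple roots is the strict log-concavity of the binomial coefficients.

In type $D_n$ with $n\geq4$, let $h$ take values $x_1>\dots>x_n=0$ on the standard basis, with $x_1=\log2n$ and $\sum x_i=(n-1)\log4$. Such values exist because $2n<4^{n-1}<(2n)^{n-1}$. Then $h$ equals $\log2n$ on the vector weight and $\log2^{n-1}$ on both half-spin weights.

In the other types there is at most one minuscule weight up to diagram automorphisms. A positive multiple of the sum of the positive coroots will do.\findemo

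\begin{lemma}\label{count}
Let $O$ be a $\sigma$-stable subset of $\Omega$, possibly empty, and $S$ the largest subtorus of $T$ on which $O$ is trivial. Let $\theta$ be a combination of elements of $\Omega$ with bounded integer coefficients, non-trivial on $S$. Then each fibre of $\theta$ contains a proportion $\ll1/\ell$ of the group $S(\F_\ell)\cap\Gamma_0$.
\end{lemma}
\demo A torus of dimension $n$ has between $(\ell-1)^n$ and $(\ell+1)^n$ points over $\F_\ell$. So our group has order $\gg\ell^{\dim S}$. The kernel of $\theta$ on $S(\F_\ell)$ consists of the rational points of $S\cap\bigcap_i\ker(\sigma^i\theta)$. This group has smaller dimension than $S$, and a bounded number of components by Lemma \ref{cube}(1). It thus has $\ll\ell^{\dim S-1}$ rational points.\findemo

\section{Values of highest weights}

\noindent We keep the simple subvariety $C$ and the notation \eqref{decomp}.

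\begin{theo}\label{onto}
Let $\ell$ be large and let $\tau$ have degree $f$.
\begin{enumerate}
\item If $f\leq3$, then $\chi_\tau(T_0)=\F_{\ell^f}^\times$.
\item If $g=\dim C\in\{2,3\}$ and $f=2g$, then $\chi_\tau(T_0)$ contains $\{x\in\F_{\ell^{2g}}^\times: x^{1+\ell^g}\in\F_\ell^\times\}$.
\end{enumerate}
\end{theo}

\noindent Let $m$ be the index of $\chi_\tau(T_0)$ in $\F_{\ell^f}^\times$. For $i\in\Z/f\Z$, put $\tau_i=\sigma^{-i}\tau$ and $\chi_i=\chi_{\tau_i}$. The \emph{word} of a cocharacter $\mu$ of $T$ is $(\langle\chi_i,\mu\rangle)_{0\leq i<f}$. We say that $\mu$ is \emph{good} if its word has entries in $\{0,1\}$ and
\begin{equation}\label{good}
m\ \Big|\ \sum_{i=0}^{f-1}\langle\chi_i,\mu\rangle\ell^i .
\end{equation}
We shall obtain good cocharacters from coroots and from inertia.

Let $n$ be sufficiently divisible and let $z$ generate $\F_{\ell^n}^\times$. For a cocharacter $\mu$ of a torus $S$ over $\F_\ell$, let $[\mu]\in S(\F_\ell)$ be the norm of $\mu(z)\in S(\F_{\ell^n})$. This is functorial in $S$, and for every character $\psi$,
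\begin{equation}\label{norm}
\psi([\mu])=z^{\sum_{j=0}^{n-1}\langle\sigma^{-j}\psi,\mu\rangle\ell^j}.
\end{equation}
The element $z^{(\ell^n-1)/(\ell^f-1)}$ generates $\F_{\ell^f}^\times$. So \eqref{good} holds as soon as $[\mu]\in T_0$ for one choice of $n$ and $z$. For a coroot, $[\alpha^\vee]$ comes from $G^{\rm sc}(\F_\ell)$. Hence \emph{the simple coroots are good}.

\begin{lemma}\label{transfer}
Let $T'$ be a maximal torus of $G$ over $\F_\ell$. Let $\mu\in X_*(T)$ and $\mu'\in X_*(T')$ be conjugate under $G(k)$. For $n$ sufficiently divisible, $[\mu][\mu']^{-1}\in\Gamma_0$.
\end{lemma}
\demo Choose a central extension $\tilde G$ of $G$ by a torus over $\F_\ell$, with derived group $G^{\rm sc}$ (see \cite[\S3]{CT}). Lift $\mu$ and $\mu'$ to conjugate cocharacters $\tilde\mu,\tilde\mu'$ of the inverse images of $T,T'$. They induce the same cocharacter of the torus $\tilde G/G^{\rm sc}$. Hence $[\tilde\mu][\tilde\mu']^{-1}\in G^{\rm sc}(\F_\ell)$.\findemo

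We recall two facts on inertia. Fix an embedding of $\bar\Q\subset\C$ into $\bar\Q_\ell$. It identifies the homomorphisms $\tau':\cO_E\to k$ with the embeddings of $E$ in $\bar\Q$. As $\ell$ is unramified in $L$, Frobenius $\sigma$ permutes the embeddings $\iota:L\to\bar\Q$. Extending $\iota$ to $\bar K$ gives an inertia group $I_\iota\subset G_L$ above $\ell$. Let $\omega_n:I_\iota\to\F_{\ell^n}^\times$ be its fundamental character of level $n$, given by the action on $\ell^{1/(\ell^n-1)}$.

First, by Raynaud \cite[Corollaire 3.4.4]{Ray}, for $n$ sufficiently divisible the characters of $I_\iota$ in the semisimplification of $V_X$ have the form $\omega_n^{\sum_{j<n}\epsilon_j\ell^j}$, with $\epsilon_j\in\{0,1\}$.

Second, put $e=\dim V_{\tau'}$ and let $\delta_{\tau'}$ be the character $\det V_{\tau'}$ of $G_k$. The $E$-linear determinants of the Tate modules of $C$ come from one algebraic Hecke character of $L$, with values in $E$ and of weight $e$ (\cite[Chapters I and II]{Ri}; see also \cite[\S3]{LV}). Let $(r(\iota,\tau'))_\iota$ be the infinity type of its composite with $\tau'$. These integers are bounded. Purity and class field theory (see \cite[\S\S1.5 and 3.4]{Se72}) give
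\begin{equation}\label{hecke}
r(\iota,\tau')+r(\bar\iota,\tau')=e,\qquad
\delta_{\tau'}|_{I_\iota}=\omega_n^{\sum_{j<n}r(\sigma^j\iota,\tau')\ell^j},
\end{equation}
where $\bar\iota$ is the complex conjugate of $\iota$.

\begin{lemma}\label{inertia}
For each $\iota$ there is a $W$-orbit $M_\iota$ of good cocharacters of $T$, with values in $\{0,1\}$ on $\Omega$, such that $\langle\delta_{\tau'},\mu\rangle=r(\iota,\tau')$ for all $\mu\in M_\iota$ and all $\tau'$.
\end{lemma}
\demo We use the following uniqueness of digits, for integers $a_j$:
\begin{equation}\label{digits}
\text{if }\ \sum_{j<n}a_j\ell^j\equiv0\pmod{\ell^n-1}\ \text{ and all }|a_j|<\ell-1,\ \text{ then all }a_j=0.
\end{equation}
Choose $\xi\in I_\iota$ mapping to a topological generator of tame inertia. Let $s$ be the semisimple part of its image in $\Gamma_0$. It is a power of that image, so $s\in\Gamma_0$. It lies in a maximal torus $T'$ of $G$ defined over $\F_\ell$. Take $n$ sufficiently divisible and $z=\omega_n(\xi)$. By Raynaud's theorem, every weight $\psi$ of $T'$ on $V_X$ satisfies
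\[\psi(s)=z^{\sum_{j<n}\epsilon_j(\psi)\ell^j},\qquad\epsilon_j(\psi)\in\{0,1\}.\]
By Lemma \ref{cube}(1), the relations among the weights are generated by relations with bounded coefficients. By \eqref{digits} each $\epsilon_j$ respects these, so it extends to a homomorphism $X^*(T')\to\Z$.

The identity $(\sigma\psi)(s)=\psi(s)^\ell$ gives $\epsilon_{j+1}(\sigma\psi)=\epsilon_j(\psi)$, with indices modulo $n$. Let $\mu'$ be the cocharacter $\epsilon_0$ of $T'$. Then $s=[\mu']$ by \eqref{norm}. Comparing $\delta_{\tau'}(s)$ with \eqref{hecke} and using \eqref{digits}, we get $\langle\delta_{\tau'},\mu'\rangle=r(\iota,\tau')$. Let $M_\iota$ be the set of conjugates of $\mu'$ with values in $T$. They are good by Lemma \ref{transfer}.\findemo

\begin{prop}\label{words}
The index $m$ divides $1+\ell+\dots+\ell^{f-1}$. For $i\neq j$ in $\Z/f\Z$, some good cocharacter takes different values on $\chi_i$ and $\chi_j$.
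\end{prop}
\demo Take the dominant $\mu^+\in M_\iota$ and the antidominant $\mu^-\in M_{\bar\iota}$. On the $e$ weights of $V_{\tau_i}$, counted with multiplicity, $\mu^+$ takes values $0$ or $1$ with sum $r(\iota,\tau_i)$, and its maximum is at $\chi_i$. So $\langle\chi_i,\mu^+\rangle=1$ exactly when $r(\iota,\tau_i)>0$. Likewise $\mu^-$ has its minimum at $\chi_i$, so $\langle\chi_i,\mu^-\rangle=1$ exactly when $r(\bar\iota,\tau_i)=e$. By \eqref{hecke} this means $r(\iota,\tau_i)=0$. The two words thus add up to $(1,\dots,1)$, which proves the first assertion.

Suppose that $\theta=\chi_i-\chi_j\neq0$ vanishes on all good cocharacters. It vanishes on the simple coroots, so it is $W$-invariant. Hence $W\chi_i=W\chi_j+\theta$, and $\delta_{\tau_i}-\delta_{\tau_j}=e\theta$. It also vanishes on each $M_\iota$, so $r(\iota,\tau_i)=r(\iota,\tau_j)$ for all $\iota$. The quotient of the two Hecke characters then has finite order. This order is bounded, since only finitely many Hecke characters are involved. So a bounded non-zero multiple of $\theta$ is trivial on $T_0$. This contradicts Lemma \ref{count} with $O=\emptyset$.\findemo

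\noindent\textbf{Proof of Theorem \ref{onto}.} For $f=1$ the proposition gives $m=1$. For $f=2$ or $3$ it gives a good cocharacter with non-constant word, and shows that the complementary word also satisfies \eqref{good}. One of these two words has a single entry $1$. So $m$ divides a power of $\ell$, and $m=1$.

In the second case $E$ is a CM field of degree $2g$ in which $\ell$ is inert. Complex conjugation, which is the Rosati involution, reduces to $\sigma^g$. The group $G$ preserves the Weil pairing on $C[\ell]$ up to a multiplier $\nu$. Therefore
\begin{equation}\label{weil}
\chi_i+\chi_{i+g}=\nu\qquad\text{for all }i.
\end{equation}
Take a good cocharacter whose word $(\epsilon_i)$ has $\epsilon_0\neq\epsilon_2$. The sum $\epsilon_i+\epsilon_{i+g}$ is independent of $i$, so it equals $1$. The word is then a cyclic rotation of $1100$ if $g=2$, and of $111000$ if $g=3$. A rotation multiplies the sum in \eqref{good} by a power of $\ell$, modulo $\ell^f-1$. So $m$ divides $(\ell^g-1)/(\ell-1)$, which is the index of the subgroup in the statement.\hfill$\Box$

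\section{Proof of Theorems \ref{main} and \ref{squarefree}}

\subsection{Proof of step (1)}

\noindent The group $\cN$ permutes the weights and the weight spaces. We use the next proposition with $\gamma=1$ in this step, and with general $\gamma$ in step (3).

\begin{prop}\label{key}
Let $\ell\in\Lambda(A,B)$ be large. Suppose that $\gamma\in\cN$ fixes a non-zero vector of $V_A(\chi)$, and let $O$ be the $\sigma$-orbit of $\chi$. Then there is a $\gamma$-orbit $\Sigma\subset\Omega_B$, with barycentre in $\Aff(O)$, such that $\gamma$ has eigenvalue $1$ on $V_B(\Sigma):=\bigoplus_{\psi\in\Sigma}V_B(\psi)$.
\end{prop}
\demo Let $S$ be the largest subtorus on which $O$ is trivial, and let $t\in S(\F_\ell)\cap\Gamma_0$. Then $\gamma t$ fixes the given vector. By Lemma \ref{cheb} it has eigenvalue $1$ on $V_B(\Sigma)$ for some $\gamma$-orbit $\Sigma$.

Put $q=|\Sigma|$ and $\theta_\Sigma=\sum_{\psi\in\Sigma}\psi$, and pick $\psi\in\Sigma$. The element $\gamma t$ permutes the summands of $V_B(\Sigma)$ cyclically, and $(\gamma t)^q$ acts on $V_B(\psi)$ as $\theta_\Sigma(t)\gamma^q$. So $\gamma t$ has eigenvalue $1$ on $V_B(\Sigma)$ if and only if $\theta_\Sigma(t)^{-1}$ is an eigenvalue of $\gamma^q$ on $V_B(\psi)$.

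If $\theta_\Sigma$ is non-trivial on $S$, this happens for a proportion $\ll1/\ell$ of the $t$, by Lemma \ref{count}. The number of orbits is bounded. So it must happen for some $t$ and some $\Sigma$ with $\theta_\Sigma$ trivial on $S$. For that $\Sigma$ it then also happens for $t=1$. Moreover $\theta_\Sigma$ lies in the linear span of $O$. By the first assertion of Lemma \ref{cube}(2), $\theta_\Sigma/q$ lies in $\Aff(O)$.\findemo

\begin{cor}\label{geom}
Let $A,B$ be arbitrary and let $C$ be a simple subvariety of $A_{\bar K}$. Suppose that a large $\ell\in\Lambda(A,B)$ lies under a prime of residue degree at most $3$ of the centre of $\End^0(C)$. Then $\Hom(C,B)\neq0$.
\end{cor}
\demo Take $\gamma=1$ and $\chi=\chi_\tau$ with $\tau$ of degree at most $3$. We get a weight of $B$ in $\Aff(O)$. It lies in $O\subset\Omega_C$ by Lemma \ref{cube}(4), and \eqref{share} applies.\findemo

\begin{cor}\label{geom3}
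Under condition \textnormal{(c)} of Theorem \ref{main}, $\Hom(A,B)\neq0$.
\end{cor}
\demo Apply Corollary \ref{geom} in both directions. We may then assume that all primes above $\ell$, in the centres of $\End^0(A)$ and $\End^0(B)$, have degree at least $4$. So every $\sigma$-orbit in $\Omega_B$ has at least $4$ elements.

The degree of the centre $E$ of $\End^0(A)$ divides $2g\leq6$. Hence $[E:\Q]=2g\in\{4,6\}$, and $\ell$ is inert in $E$. Thus $\Omega_A$ is one $\sigma$-orbit of size $2g$. By \eqref{weil}, $\dim\Aff(\Omega_A)\leq g$. By Proposition \ref{key} this space contains a weight of $B$, and hence its whole $\sigma$-orbit. If $\Omega_A$ and $\Omega_B$ were disjoint, Lemma \ref{cube}(2) would give $2g+4\leq2^g$. This is false for $g=2,3$.\findemo

\subsection{Proof of step (2)}

\noindent The first lemma allows us to enlarge $K$ so that the centre is defined over it. For elliptic curves, compare \cite[Lemma 4]{HP}.

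\begin{lemma}\label{h90}
Let $A_1$ be an isotypic component of $A_{\bar K}$, and $E$ the centre of $\End^0(A_1)$. Let $K_1$ be the smallest extension of $K$ over which $A_1$ and the elements of $E$ are defined. If $\Hom_K(A,B)=0$, then $\Hom_{K_1}(A_1,B)=0$.
\end{lemma}
\demo Let $K_0$ be the field of definition of $A_1$. The group $\Gal(K_1/K_0)$ acts faithfully on $E$, and semilinearly on the $E$-vector space $\Hom_{K_1}(A_1,B)\otimes\Q$. If this space is non-zero, it has a non-zero invariant element $u$, by Hilbert's Theorem 90. Let $p$ be the projection of $A$ to $A_1$ along the other isotypic components, in the isogeny category. The sum of the conjugates of $u\circ p$, indexed by $G_K/G_{K_0}$, is defined over $K$. Its restriction to $A_1$ is $u$, so it is non-zero.\findemo

We are thus led to the following situation.

\begin{quote}
$(*)$ The variety $A_{\bar K}$ is isotypic, $G_K$ acts trivially on the centre $E$ of $\End^0(A)$, the variety $B_{\bar K}$ is square-free, $\Hom(A,B)\neq0$, and $\Hom_K(A,B)=0$.
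\end{quote}

\noindent There is then a unique simple subvariety $C$ of $B_{\bar K}$ with $\Hom(A,C)\neq0$. By uniqueness it is defined over $K$. Put $D=\End^0(C)$ and choose an isogeny $\phi:A\to C^n$ over $L$. It identifies $E$ with the centre of $D$. This identification does not depend on $\phi$, so it is $G_K$-equivariant. As before $d^2=[D:E]$.

By the Skolem--Noether theorem, $\gamma\in G_K$ acts on $D$ as conjugation by some $b\in D^\times$. Put $a=\phi\circ({}^\gamma\phi)^{-1}\circ b\in\GL_n(D)$. We choose $b$, and hence $a$, to depend only on the coset $\gamma G_L$. Identify $A$ with $C^n$ by $\phi$. On rational Tate modules, and on $\ell$-torsion for large $\ell$, we then have
\begin{equation}\label{twist}
\gamma|_C=b\,w_\gamma,\qquad\gamma|_A=a\,w_\gamma,
\end{equation}
where $w_\gamma$ commutes with $\End(C)$ and acts diagonally on $C^n$. Let $P_a,P_b\in E[x]$ be the reduced characteristic polynomials of $a$ and $b$. They have degrees $nd$ and $d$.

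\begin{lemma}\label{witness}
In situation $(*)$ there is a coset $\mathcal C$ of $G_L$ in $G_K$ for which $P_a$ has an irreducible factor $P$ prime to $P_b$.
\end{lemma}
\demo Since $D$ is a division algebra, $P_b$ is a power of an irreducible polynomial. If the lemma fails, then $P_a=P_b^n$ for every coset. In particular the reduced traces satisfy $\Trd a=n\Trd b$.

Fix any prime $p$ and decompose $T_pC\otimes\bar\Q_p=\bigoplus_\tau U_\tau\otimes\bar\Q_p^d$ under $D$, as in \eqref{decomp}. By \eqref{twist}, the traces of $\gamma$ on $T_pC$ and $T_pA$ are
\[\sum_\tau\tr(w_\gamma|U_\tau)\,\tau(\Trd b)\qquad\text{and}\qquad\sum_\tau\tr(w_\gamma|U_\tau)\,\tau(\Trd a).\]
So $T_pA$ and $T_pC^n$ have the same character. By Faltings \cite{Fa}, $A$ is $K$-isogenous to $C^n$. This contradicts $(*)$.\findemo

\subsection{Proof of step (3)}

\noindent Fix $\mathcal C,a,b,P$ as in Lemma \ref{witness}; they do not depend on $\ell$. By \eqref{frattini}, the image of $\mathcal C$ in $\Gamma$ contains an element $\gamma\in\cN$, which we may multiply by any element of $T_0$. Such a $\gamma$ commutes with $E$ on $V_C$, so it preserves every $V_\tau$. As it normalises $T$ and $\mathbf B$, \emph{it fixes every $\chi_\tau$}.

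\begin{prop}\label{comm}
In situation $(*)$, suppose that $A,B$ are absolutely simple and $D=E$. Then no large $\ell\in\Lambda(A,B)$ lies under a prime of $E$ of residue degree at most $3$.
\end{prop}
\demo Here $B=C$, $n=1$, and $a\neq b$ in $E^\times$. So $\tau'(b/a)\neq1$ for every $\tau'$, once $\ell$ is large. Suppose that $\ell\in\Lambda(A,B)$ and that $\tau$ has degree $f\leq3$. Let $O$ be the $\sigma$-orbit of $\chi_\tau$.

The line $V_A(\chi_\tau)$ is defined over $\F_{\ell^f}$, so $\gamma$ acts on it by an element of $\F_{\ell^f}^\times$. By Theorem \ref{onto} we can arrange that this element is $1$. Since $\gamma$ is defined over $\F_\ell$, it then acts trivially on $V_A(\psi)$ for all $\psi\in O$.

Let $\Sigma$ be given by Proposition \ref{key}. The form $h$ of Lemma \ref{height} is constant on $\Aff(O)$, equal to its maximum on $\Omega_B$. As the barycentre of $\Sigma$ lies in $\Aff(O)$, every element of $\Sigma$ is a highest weight. These are fixed by $\gamma$, so $\Sigma=\{\chi_{\tau'}\}$ for some $\tau'$. By Lemma \ref{cube}(4), $\chi_{\tau'}\in O$. By \eqref{twist}, $\gamma$ then acts on the line $V_B(\chi_{\tau'})$ by $\tau'(b/a)\neq1$. This contradicts the choice of $\Sigma$.\findemo

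\begin{prop}\label{general}
In situation $(*)$, the field $F=E[x]/(P)$ has degree at most $(2\dim A)/d$ over $\Q$. No large $\ell\in\Lambda(A,B)$ lies under a prime of $F$ of degree $1$.
\end{prop}
\demo We have $[F:\Q]\leq nd[E:\Q]\leq(2n\dim C)/d$. Suppose that a large $\ell\in\Lambda(A,B)$ lies under a prime of degree $1$. This prime gives a $\tau$ of degree $1$ and a root $y\in\F_\ell^\times$ of $\tau(P_a)$. Since $P$ and $P_b$ are coprime and $\ell$ is large, $y$ is not a root of $\tau(P_b)$.

Put $\chi=\chi_\tau$. We have $V_A(\chi)=V_C(\chi)^n$. As $B_{\bar K}$ is square-free, \eqref{share} gives $V_B(\chi)=V_C(\chi)$. The space $V_C(\chi)$ is defined over $\F_\ell$ and is a simple $\End(C)\otimes k$-module. So $w_\gamma$ acts on it by a scalar in $\F_\ell^\times$. By Theorem \ref{onto} we can arrange that this scalar is $y^{-1}$.

The characteristic polynomials of $a$ on $V_A(\chi)$ and of $b$ on $V_B(\chi)$ are $\tau(P_a)$ and $\tau(P_b)$. Hence $\gamma$ has eigenvalue $1$ on $V_A(\chi)$ but not on $V_B(\chi)$. On the other hand, Proposition \ref{key} gives an orbit $\Sigma$ with barycentre $\chi$ such that $\gamma$ has eigenvalue $1$ on $V_B(\Sigma)$. Since $\chi$ is a vertex, $\Sigma=\{\chi\}$. This is a contradiction.\findemo

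By Chebotarev's theorem, the primes lying under a prime of degree $1$ of a number field $F$ have density at least $1/[F:\Q]$. A set of upper density greater than $1-1/[F:\Q]$ therefore contains infinitely many of them.

\medskip

\noindent\textbf{Proof of Theorem \ref{squarefree}.} By Lemma \ref{cheb} we may assume that $A$ is $K$-simple. Suppose that $\Hom_K(A,B)=0$. By Lemmas \ref{cheb} and \ref{h90} we may replace $(A,K)$ by $(A_1,K_1)$. Since $[E:\Q]\leq2\dim A$, Corollary \ref{geom} gives $\Hom(A,B)\neq0$. We are in situation $(*)$, and Proposition \ref{general} contradicts the density hypothesis.\hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{main}.} Suppose that $\Hom_K(A,B)=0$. By Lemmas \ref{cheb} and \ref{h90} we may assume that $G_K$ acts trivially on the centre $E$ of $\End^0(A)$.

\smallskip

(a) Corollary \ref{geom} puts us in situation $(*)$, and Proposition \ref{comm} gives a contradiction.

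\smallskip

(b) Suppose first that $\End^0(A)=E$. By Albert's classification $E$ is totally real or CM, and its maximal totally real subfield $E^+$ has degree at most $g$. So infinitely many $\ell\in\Lambda(A,B)$ lie under a prime of degree $1$ of $E^+$. They lie under a prime of degree at most $2$ of $E$, and (a) applies.

Otherwise $d\geq2$ and $[E:\Q]\leq g$. Corollary \ref{geom} puts us in situation $(*)$. The field $F$ of Proposition \ref{general} has degree at most $2g/d\leq g$, which contradicts the density hypothesis.

\smallskip

(c) Corollary \ref{geom3} puts us in situation $(*)$, with $B=C$ and $n=1$. Since $[D:\Q]$ divides $2g\leq6$, only two cases are not covered by (a).

In the first, $D=E$ is a CM field of degree $2g\in\{4,6\}$ and $\ell$ is inert in $E$. An element of $\mathcal C$ acts on $A[\ell]$ by some $x\in\cO_E/\ell=\F_{\ell^{2g}}$. The Weil pairing shows that $x^{1+\ell^g}\in\F_\ell^\times$. By Theorem \ref{onto}(2), some element of $\mathcal C$ acts trivially on $A[\ell]$. It acts on $B[\ell]$ by $b/a\neq1$, contrary to Lemma \ref{cheb}.

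In the second, $g=2$ and $D$ is a quaternion algebra over $\Q$. Both $P_a$ and $P_b$ are powers of irreducible polynomials, so they are coprime, and they remain so modulo $\ell$. Write $B[\ell]=U\otimes\F_\ell^2$, with $\End(B)$ acting on the second factor. By Ohta's theorem \cite{Oh}, $G_L$ maps onto $\GL(U)\simeq\GL_2(\F_\ell)$ for large $\ell$. So we can choose $\gamma\in\mathcal C$ such that $w_\gamma$ has the same eigenvalues as $a^{-1}$. Then $w_\gamma\otimes a$ has eigenvalue $1$ and $w_\gamma\otimes b$ does not. This again contradicts Lemma \ref{cheb}.\hfill$\Box$

\section{Proof of Theorem \ref{sharp}}

\noindent Let $E\subset\C$ be an abelian CM field, $\Delta$ its Galois group, and $c\in\Delta$ complex conjugation. We identify a subset of $\Delta$ with the sum of its elements in $\Z[\Delta]$. For each CM type $\Phi\subset\Delta$, choose an abelian variety $A_\Phi$ over $\bar\Q$ with multiplication by $\cO_E$ and of type $\{\delta^{-1}:\delta\in\Phi\}$. By \cite{ST}, it is simple exactly when $\Phi$ has trivial stabiliser in $\Delta$. Two simple ones are isogenous exactly when their types are translates of each other.

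Choose $K$ containing the ray class field of $E$ modulo $3$, such that all the $A_\Phi$, their endomorphisms and their $3$-torsion points are defined over $K$, with good reduction everywhere.

\begin{lemma}\label{frob}
For each $v\nmid3$ there is $\alpha_v\in\cO_E$ such that, for every $\Phi$, the Frobenius endomorphism of $A_\Phi$ at $v$ is $\alpha_v^\Phi$.
\end{lemma}
\demo By class field theory, $N_{K/E}(v)$ has a generator $\alpha_v\equiv1\pmod3$. By the Shimura--Taniyama formula \cite{ST}, the Frobenius $\pi\in\cO_E$ generates the same ideal as $\alpha_v^\Phi$. Both have all their complex absolute values equal to $(\#\F_v)^{1/2}$. Their quotient is thus a root of unity. It is congruent to $1$ modulo $3$, so it equals $1$.\findemo

A reduction with Frobenius $\pi$ has $N_{E/\Q}(1-\pi)$ points. This number is divisible by $\ell$ if and only if $\pi\equiv1\pmod\lambda$ for some prime $\lambda\mid\ell$ of $E$.

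\subsection{Residue degree four}

\noindent Let $E=\Q(\zeta_{60})$ and $\Delta=(\Z/60\Z)^\times$. Let $s$ be the class of $17$, which generates $H=\{1,17,49,53\}$. Put
\[\Psi=\{1,11,13,37\},\qquad\Phi=(1+s)\Psi=\{1,17\}\cup\{11,7\}\cup\{13,41,37,29\}.\]
Then $\Phi$ is a CM type. The last of these three sets is the only coset of $H$ contained in $\Phi$. So the stabiliser of $\Phi$ lies in $H$ and preserves $\Phi\cap H=\{1,17\}$. It is therefore trivial.

Let $\eta:G_K\to\mu_3\subset\cO_E^\times$ be a non-trivial character. Let $A$ and $B$ be the twists of $A_\Phi$ by $\eta$ and $\eta^{-1}$. The group $G_K$ acts on $\Hom(A,B)\simeq\cO_E$ through $\eta^{\pm2}\neq1$, so $A$ and $B$ are not $K$-isogenous. At a place $v\nmid3$ where $\eta$ is unramified, their Frobenius endomorphisms are $\eta(v)^{\pm1}\beta^{1+s}$, with $\beta=\alpha_v^\Psi$.

If $\eta(v)=1$, the two reductions have the same order. Suppose that $\eta(v)\neq1$, and let $\lambda$ lie over a prime $\ell\equiv17\pmod{60}$. Then $\beta^{1+s}\equiv\beta^{1+\ell}\pmod\lambda$. This element of $\F_{\ell^4}$ is zero or has order dividing $(\ell-1)(\ell^2+1)$, which is prime to $3$. So it is not a primitive cube root of unity, and $\ell$ divides neither order.\hfill$\Box$

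\subsection{Cyclic CM fields}

\noindent Cyclic CM fields of degree $2g$ exist for every $g$: take the subfield of that degree in $\Q(\zeta_p)$, for a prime $p\equiv1+2g\pmod{4g}$. Let $E$ be one, with $g\geq4$, and let $x$ generate $\Delta$. For $j$ prime to $2g$, put
\[\Phi_j=1+x^j+\dots+x^{j(g-1)}.\]
This is a CM type with trivial stabiliser, and $(1-x^j)\Phi_j=1-c$. The elements $\delta$ with $|\Phi_j\cap\delta\Phi_j|=g-1$ are exactly $x^{\pm j}$. As $g\geq4$, we can choose $j\not\equiv\pm1\pmod{2g}$, and then $\Phi_j$ is not a translate of $\Phi_1$. So $A=A_{\Phi_1}$ and $B=A_{\Phi_j}$ are absolutely simple and not $\bar K$-isogenous.

Let $\ell$ be inert in the real subfield of $E$, and let $H\subset\Delta$ be its decomposition group. Then $H$ maps onto $\Delta/\langle c\rangle$. We claim that
\begin{equation}\label{ideal}
\Phi_{i'}\in\Z[H]\,\Phi_i\qquad\text{for all $i,i'$ prime to $2g$.}
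\end{equation}
If $H=\Delta$, this holds because $\Phi_{i'}-\Phi_i$ is a multiple of $1-c$.

Otherwise $g$ is odd and $\Delta=H\times\langle c\rangle$. Write $x^i=cy$, where $y$ generates $H$. Then
\[(1-y^2)\Phi_i=(1+x^i)(1-c)=(1-y)(1-c).\]
So $\Z[H]\Phi_i$ contains $(1-c)J$, where $J=(1-y)\Z[H]$ is the augmentation ideal. Now
\[\Phi_{i'}-\Phi_i=(1-c)\big((\Phi_{i'}\cap H)-(\Phi_i\cap H)\big),\]
and both intersections have $(g+1)/2$ elements. Their difference lies in $J$, which proves \eqref{ideal}.

Let $v\nmid3$ and $\lambda\mid\ell$. The elements of $E^\times$ congruent to $1$ modulo $\lambda$ form a $\Z[H]$-module. By \eqref{ideal}, $\alpha_v^{\Phi_1}$ belongs to it if and only if $\alpha_v^{\Phi_j}$ does. Hence $\ell$ divides $\#A(\F_v)$ if and only if it divides $\#B(\F_v)$.\hfill$\Box$

\begin{rem}\label{A5}\normalfont
In Theorem \ref{main}, simplicity over $K$ would not be enough, even if all primes $\ell$ are used. The alternating group $\mathfrak A_5$ has irreducible representations over $\Q$ of dimensions $5$ and $6$. Its character table shows that, in both, an element of order $n$ has every $n$-th root of unity as an eigenvalue.

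Let $Y/K$ be an elliptic curve without complex multiplication. Twist $Y^5$ and $Y^6$ by lattices in these representations, through a surjection $G_K\to\mathfrak A_5$. The resulting varieties are $K$-simple, since their algebras of $K$-endomorphisms are $\Q$ and $\Q(\sqrt5)$. At all but finitely many places their Frobenius polynomials have the same set of roots. The orders of their reductions therefore have the same prime divisors, although their dimensions differ.
\end{rem}

\end{document}
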